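\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Optimal uniform bounds for the Newton polygons of\\ symmetric powers of cubic exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_k(T)$ be the $k$-th symmetric power $L$-function of the family of
exponential sums of $x^3+\lambda x$ in characteristic $p\geq 7$. We prove
that its Newton polygon lies on or above $\frac13(m^2+m+km)$ for every $k$,
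as predicted by Haessig and by Haessig and Rojas-Le\'on. We then determine
the best quadratic lower bound that is uniform in $k$. Up to an error
$O(m\log m)$, it is $\frac13km+\frac{p}{3(p-3)}m^2$ when $p\equiv1\bmod 3$,
and $\frac{p+1}{3(p-1)}km+\frac{p(p-5)}{9(p-1)^2}m^2$ when
$p\equiv-1\bmod 3$. The proofs use an explicit basis for the dual side of
Dwork's theory, built from two horizontal forms of degrees $2$ and $p$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%%% ----------------------------------------------------------------------
\section{Introduction}

The $L$-functions of symmetric powers of a family of exponential sums are
analogues of Hecke polynomials, and one would like to know how the $p$-adic
sizes of their zeros depend on the exponent $k$. In this paper we find the
best quadratic estimate, uniform in $k$, for the cubic family
$x^3+\lambda x$.

Let $p\geq5$ be prime and let $\zeta_p\in\bb C_p$ be a primitive $p$-th root
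of unity. For $\lambda\in\overline{\bb F}_p$ put $q:=p^{\deg\lambda}$, and
write
\[
S_n(\lambda):=\sum_{x\in\bb F_{q^n}}
\zeta_p^{\operatorname{Tr}_{\bb F_{q^n}/\bb F_p}(x^3+\lambda x)},
\qquad
\exp\sum_{n\geq1}S_n(\lambda)\frac{T^n}{n}
=(1-\pi_1(\lambda)T)(1-\pi_2(\lambda)T).
\]
The $k$-th symmetric power $L$-function is the product over closed points
\[
M_k(T):=\prod_{\lambda\in|\bb A^1|}\ \prod_{i=0}^k
\bigl(1-\pi_1(\lambda)^{k-i}\pi_2(\lambda)^iT^{\deg\lambda}\bigr)^{-1}
=\sum_{m\geq0}c_mT^m.
\]
The same product over $\bb G_m$ is denoted $M_k^*(T)$.

Haessig \cite[Theorem 1.1]{H} proved that $M_k(T)$ is rational and that,
apart from trivial ones of slope $k/2$, its reciprocal zeros are permuted by
$\mu\mapsto p^{k+1}/\mu$. Haessig and Rojas-Le\'on
\cite[Theorems 1 and 2]{HR} showed that for $p\geq7$ it is a polynomial, with
\begin{equation}\label{E:degree}
\deg M_k=\tfrac12\bigl(k+1-3\,\#\{0\leq j\leq k: p\mid k-2j\}\bigr)
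=\frac{p-3}{2p}\,k+O(1).
\end{equation}
Normalize $\ord p=1$. Let $\NP_k(m)$ be the height of the Newton polygon of
$M_k(T)$ at $m$. This is the sum of the $m$ smallest slopes, or $\infty$ if
$m>\deg M_k$. In particular $\ord c_m\geq\NP_k(m)$.

For $k$ odd and $k<p$, Haessig obtained
$\NP_k(m)\geq\frac{(p-1)^2}{3p^2}(m^2+m+km)$, and he predicted that the
constant could be raised to $\frac13$. This was done in
\cite[Theorem 3]{HR}, again for $k$ odd and $k<p$, and the resulting bound is
stated there to be expected for all $k$. We confirm this expectation, and
show that the bound is not the true one when $k$ is large. Define
\[
(\sigma,\gamma):=
\begin{cases}
\left(\dfrac13,\ \dfrac{p}{3(p-3)}\right)&\text{if }p\equiv1\bmod 3,\\[3mm]
\left(\dfrac{p+1}{3(p-1)},\ \dfrac{p(p-5)}{9(p-1)^2}\right)
&\text{if }p\equiv-1\bmod 3.
\end{cases}
\]

\begin{theorem}\label{T:Main}
Let $p\geq7$.
\begin{enumerate}
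\item For all positive integers $k$ and $m$,
\[
\NP_k(m)\geq\tfrac13(m^2+m+km).
\]
\item If $m\leq\frac{p-3}{4p}k$, then
\[
\NP_k(m)\geq\tfrac13(m^2+m+km)+\sum_{i=1}^m
\max\left\{0,\ \left\lfloor\frac{2i-2}{p-3}\right\rfloor-2\log_pk\right\}.
\]
\item There is a constant $C$, depending only on $p$, such that for all
positive integers $k$ and $m$,
\[
\NP_k(m)\geq\sigma km+\gamma m^2-Cm\log(m+1).
\]
\item Neither $\sigma$ nor $\gamma$ can be increased in part 3. More
precisely, for each $\epsilon>0$, the upper density of the set of $k$ for
which
\[
\NP_k(m)>\sigma km+\gamma m^2+m^{4/3+\epsilon}
\]
tends to $0$ as $m\to\infty$.
\end{enumerate}
For $p=5$, parts 1 and 2 hold for the numerator of $M_k(T)$.
\end{theorem}

For odd $k$, the slopes $(k+2i)/3$ in part 1 are the irregular Hodge slopes
computed by Sabbah and Yu \cite{SY}. Once $k\geq p$, the degree
(\ref{E:degree}) is smaller than the dimension in characteristic zero, and
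the polygon of part 1 no longer reaches the endpoint of the Newton polygon.
Part 2 repairs this. It implies
\begin{equation}\label{E:parabola}
\NP_k(m)\geq\frac{km}{3}+\frac{p}{3(p-3)}m(m+1)-m(1+2\log_pk)
\end{equation}
on the left half of the polygon. By the functional equation, the whole
polygon then lies above the parabola $\frac13km+\frac{p}{3(p-3)}m^2$ up to
$O(k\log k)$, and it meets this parabola at $m=\deg M_k$ up to $O(k)$.

When $p\equiv-1\bmod3$ there is a second effect. No fibre has the Hodge
slopes $\frac13,\frac23$, and the fibre at $\lambda=0$ is supersingular. This
raises the linear term and lowers the quadratic one. In this case part 3
improves on (\ref{E:parabola}) when $m/k$ is small.

Bounds that are uniform in the weight go back to Wan's work \cite{Wan} on the
Gouv\^ea--Mazur conjecture. For Kloosterman sums, such a bound was found by
Haessig \cite{HKl} and sharpened by Fres\'an, Sabbah and Yu \cite{FSY} using
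$p$-adic Hodge theory; see \cite{HS} for hyper-Kloosterman sums. Those
results are the counterparts of part 1.

We do not know whether the logarithm in part 3 can be removed. Also, in
part 4 the exponent $k$ tends to infinity before $m$ does, so we have no
matching upper bound when $m$ is proportional to $k$, except at the endpoint.
In the spirit of Gouv\^ea \cite{Gouvea}, we expect the following, of which
(\ref{E:parabola}) proves only one half.

\begin{conjecture}
Let $p\equiv1\bmod3$. As $k\to\infty$ through odd integers, the slopes of
$M_k(T)$, divided by $k$, become equidistributed in $[\frac13,\frac23]$.
\end{conjecture}

The restrictions on $k$ in \cite{H} arise from reducing cochains by means of
the connection matrix. That matrix has a kernel when $k$ is even, and the
reduction divides by $p$ when $k\geq p$. We avoid the reduction altogether.
After setting up the relative cohomology in \S\ref{S:Rel}, we consider in
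\S\ref{S:Inf} the two asymptotic solutions $\ell_+,\ell_-$ of the Airy
equation. As in Robba \cite{Robba} and in \cite{H}, polynomials in these
account for the trivial factors. We show that $\ell_+\ell_-$ and
$\ell_+^p-\ell_-^p$ remain bounded up to the boundary of the disc on which
the theory is defined. Their $p$-adic powers then give a basis in which every
dual cohomology class can be expanded with integral estimates
(\S\ref{S:Dual}). Parts 1 and 2 are read off from this expansion in
\S\ref{S:NP}.

In \S\ref{S:SS} we add the solutions near the supersingular fibre. In
\S\ref{S:Var} we vary $k$, using the infinite symmetric power $L$-function of
\cite{HKl}, and prove parts 3 and 4. The idea of playing a lower bound against
the endpoint supplied by a functional equation is familiar from \cite{DWX}.

%%% ----------------------------------------------------------------------
\section{Relative Dwork Theory}\label{S:Rel}

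This section follows \cite[\S2]{H}, except that we use the Artin--Hasse
splitting function. Throughout, $p\geq5$ and $|p|=1/p$. Implied constants
depend only on $p$.

\subsection{Relative Cohomology}

Let $E(t)=\exp\sum_{i\geq0}t^{p^i}/p^i\in\bb Z_p[[t]]$. Let $\pi$ be the zero
of $\sum t^{p^i}/p^i$ with $\ord\pi=\frac1{p-1}$ and $E(\pi)=\zeta_p$. Then
$\bb Q_p(\pi)=\bb Q_p(\zeta_p)$, and the partial sums
$h_i:=\sum_{l\leq i}\pi^{p^l}/p^l$ satisfy
$\ord h_i=\frac{p^{i+1}}{p-1}-i-1$; see \cite[\S4]{Dwork}. All series below
have coefficients in a finite extension $\Omega$ of $\bb Q_p(\pi)$, which we
enlarge when necessary. Put
\[
H(\lambda,x):=\sum_{i\geq0}h_i\bigl(x^{3p^i}+(\lambda x)^{p^i}\bigr)
=\pi(x^3+\lambda x)+H_1(\lambda,x),
\]
and define the commuting operators
\[
D:=\partial_x+\partial_xH,\qquad\nabla:=\partial_\lambda+\partial_\lambda H.
\]

For $0\leq b\leq1$ set
\[
\rho_b:=(p^b/|\pi|)^{1/3},\qquad R_b:=\rho_b^2.
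\]
Note that $\rho_1=\rho_0^p=p^{1/3}\rho_0$. For $0<b<1$ let $\cK_b$ be the
ring of analytic functions on $|\lambda|\leq R_b$, $|x|\leq\rho_b$, with its
Gauss norm $|\cdot|_b$. The $i$-th term of $H$ has norm $p^{i+1-p^i(1-b)}$.
Hence, with $\epsilon_b:=p^{-(p-1)(1-b)}<1$,
\begin{equation}\label{E:H1}
|\partial_xH_1|_b\leq\epsilon_b|\pi|\rho_b^2,\qquad
|\partial_\lambda H_1|_b\leq\epsilon_b|\pi|\rho_b,\qquad
|H_1|_{1/2}\leq p^{-1/2}<|\pi|.
\end{equation}

\begin{lemma}\label{L:Rel}
Let $0<b<1$. The module $V_b:=\cK_b/D\cK_b$ is free over the analytic
functions on $|\lambda|\leq R_b$, with basis $v:=[1]$, $w:=[x]$. If
$[f]=f_1v+f_2w$, then $|f_1|_b\leq|f|_b$ and $\rho_b|f_2|_b\leq|f|_b$.
Writing $\nabla v=n_{11}v+n_{12}w$ and $\nabla w=n_{21}v+n_{22}w$, we have
\begin{equation}\label{E:conn}
|n_{11}|_b,\ |n_{22}|_b\leq\epsilon_b|\pi|\rho_b,\quad
|n_{12}-\pi|_b\leq\epsilon_b|\pi|,\quad
\left|n_{21}+\tfrac{\pi\lambda}3\right|_b\leq\epsilon_b|\pi|\rho_b^2.
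\end{equation}
\end{lemma}

\begin{proof}
By Weierstrass division, each $f\in\cK_b$ is uniquely
$f_1(\lambda)+f_2(\lambda)x+\pi(3x^2+\lambda)f_3$, and $|f|_b$ is the largest
of the norms of the three terms. The operator $\partial_x$ has norm at most
$\rho_b^{-1}=p^{-b}|\pi|\rho_b^2$. So by (\ref{E:H1}), $D$ differs from
multiplication by $\pi(3x^2+\lambda)$ by an operator of strictly smaller
norm, and the same decomposition holds with $Df_3$ as third term. Now
(\ref{E:conn}) follows from (\ref{E:H1}) and
$D(1)=3\pi x^2+\pi\lambda+\partial_xH_1$.
\end{proof}

By uniqueness the $n_{ij}$ do not depend on $b$, so they are analytic on
$|\lambda|<R_1$. By (\ref{E:conn}), $n_{12}$ has no zero there.

\subsection{Frobenius Estimates}

Let $F:=\exp(H(\lambda,x)-H(\lambda^p,x^p))=E(\pi x^3)E(\pi\lambda x)$, and
let $\psi_x$ send $\sum a_nx^n$ to $\sum a_{pn}x^n$. The Dwork operator
$\alpha f:=x^{-1}\psi_x(xFf)$ induces a horizontal map from $V_b$ to its
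pullback under $\lambda\mapsto\lambda^p$, over the disc
$|\lambda|\leq R_b^{1/p}$. Write
\[
\alpha v=A_{11}v+A_{12}w,\qquad\alpha w=A_{21}v+A_{22}w,\qquad A:=(A_{ij}).
\]
We have $|F|\leq1$ for $|\lambda|\leq R_b^{1/p}$, $|x|\leq\rho_b^{1/p}$. So
$\alpha(x^{i-1})$ is bounded by $\rho_b^{i/p-1}$ for
$|\lambda|\leq R_b^{1/p}$, $|x|\leq\rho_b$. Apply Lemma \ref{L:Rel} with
$\lambda^p$ in place of $\lambda$ in $D$, and let $b\to1$. This gives
\begin{equation}\label{E:Frob}
|A_{ij}(\lambda)|\leq\rho_0^{\,i}\rho_1^{-j}=|\pi|^{(pj-i)/3}
\qquad\text{for }|\lambda|<R_0.
\end{equation}
Equivalently, the coefficient of $\lambda^n$ in $A_{ij}$ is bounded by
$|\pi|^{(pj-i+2n)/3}$.

The series $H$ is invariant under
$(\lambda,x)\mapsto(\omega^2\lambda,\omega x)$ when $\omega^3=1$. Therefore
\begin{equation}\label{E:mod3}
\begin{aligned}
&\lambda^n\text{ occurs in }A_{ij}\text{ only if }n\equiv pj-i\bmod3,\\
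&\lambda^n\text{ occurs in }n_{ij}\text{ only if }n\equiv j-i+2\bmod3.
\end{aligned}
\end{equation}

\subsection{Fibres}

Let $\lambda\in\overline{\bb F}_p$ have degree $d$ and Teichm\"uller lift
$\hat\lambda$. By Dwork's trace formula, as in \cite[\S3.1]{H}, the numbers
$\pi_1(\lambda),\pi_2(\lambda)$ are the eigenvalues of
$A(\hat\lambda)A(\hat\lambda^p)\cdots A(\hat\lambda^{p^{d-1}})$. The sums
$S_n(\lambda)$ are real, so Weil's theorem gives
$\pi_1(\lambda)\pi_2(\lambda)=\pm p^d$.

Put $Y:=\bb A^1$ if $p\equiv1\bmod3$, and $Y:=\bb G_m$ otherwise. The slopes
in the next lemma are due to Sperber \cite{Sperber}.

\begin{lemma}\label{L:Fibres}
\begin{enumerate}
\item[(a)] The matrix $A$ is invertible on $|\lambda|<R_0$.
\item[(b)] If $p\equiv-1\bmod3$, then $A_{11}'(0)=n_{12}(0)A_{21}(0)$ has
absolute value $p^{-\sigma}$, and $\ord\pi_1(0)=\ord\pi_2(0)=\frac12$.
\item[(c)] Let $p\geq7$ and let $\lambda\in|Y|$ have degree $d$. The roots may
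be ordered so that $\ord\pi_1(\lambda)=\sigma d$. Then
$\pi_1(\lambda)\in\bb Q_p(\pi)$ and $\pi_1(\lambda)\pi_2(\lambda)=p^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{E:Frob}), $|\det A|\leq1/p$ on the open disc, and equality holds at
$0$. This proves (a).

By (\ref{E:mod3}), $A(0)$ is diagonal if $p\equiv1\bmod3$ and antidiagonal
otherwise. So (\ref{E:Frob}) is an equality for its two nonzero entries. The
formula for $A_{11}'(0)$ is the $v$-component of
$\alpha\nabla v=\nabla\alpha v$ at $\lambda=0$. This proves (b).

It follows that $|A_{11}|=p^{-\sigma}>p^{-1/2}$ at every Teichm\"uller point
of $Y$. By (\ref{E:Frob}) we may rescale $w$ so that the other three entries
are bounded by $p^{-1/2}$. Hence $\ord(\pi_1+\pi_2)=\sigma d$. The two slopes
are therefore distinct, so both roots lie in $\bb Q_p(\pi)$. If
$\pi_1\pi_2=-p^d$, the roots would be real, hence equal to $\pm p^{d/2}$, and
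their slopes would agree.
\end{proof}

%%% ----------------------------------------------------------------------
\section{Behavior near Infinity}\label{S:Inf}

\noindent{\bf Horizontal forms.}
We record a linear form on $\Sym^dV_b$ by its value $G(\lambda,u)$ on
$(v+uw)^d$. This is a polynomial in $u$ of degree at most $d$. The form is
horizontal if and only if $\cD_dG=0$, where
\[
\cD_\kappa:=\partial_\lambda
-\bigl(n_{12}+(n_{22}-n_{11})u-n_{21}u^2\bigr)\partial_u
-\kappa(n_{11}+n_{21}u).
\]
We allow any $\kappa\in\bb Z_p$, and call a power series in $u$ killed by
$\cD_\kappa$ a \emph{solution of weight $\kappa$}. Since $\cD_0$ is a
derivation, weights add under products and scale under powers. The transpose
of $\Sym^d\alpha$ is
\[
\Phi G:=(A_{11}+A_{21}u)^d\,
G\left(\lambda^p,\frac{A_{12}+A_{22}u}{A_{11}+A_{21}u}\right),
\]
and it takes horizontal forms to horizontal forms.

For $0\leq b\leq1$ define
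\[
\Bigl|\sum G_{n,j}\lambda^{-n}u^j\Bigr|_b
:=\sup|G_{n,j}|R_b^{-n}\rho_b^{-j}.
\]
By (\ref{E:Frob}), $|A_{11}+A_{21}u|_0\leq p^{-1/3}$ and
$|A_{12}+A_{22}u|_0\leq p^{-1/3}\rho_1^{-1}$. Hence
\begin{equation}\label{E:Phi}
|\Phi G|_0\leq p^{-d/3}|G|_1.
\end{equation}

Consider power series in $u$ whose coefficients are analytic on a circle in
the $\lambda$-line, together with a Gauss norm on them. We call such a series
$U$ \emph{normal} if $|U|\leq1$ and $|U(\lambda,0)-1|<1$. Products of normal
series are normal. So are their $\bb Z_p$-powers, defined by the binomial
series.

\begin{theorem}\label{T:PQ}
There are polynomials $Q$ and $P$ in $u$, with coefficients analytic on
$R_{1/2}\leq|\lambda|<R_1$, having the following properties.
\begin{enumerate}
\item[(a)] $\lambda^{-1/2}Q$ and $\lambda^{(6-p)/4}P$ are solutions of
weights $2$ and $p$.
\item[(b)] $|Q|_b\leq1$ and $|P|_b\leq p^{1-b}$ for $\frac12\leq b\leq1$.
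\item[(c)] For the norm $|\cdot|_{1/2}$, the series $Q$ is normal and
$P=U(1+SU')$ with $U,U'$ normal. Here $S$ is a constant multiple of
$\lambda^{(p-3)/2}u^p$, and $|S|_b=p^{1-b}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x_0:=\sqrt{-\lambda/3}$ and $z:=\frac23\pi\lambda x_0$. Then
$|x_0|_b=\rho_b$ and $|z|_b=p^b$.

\medskip\noindent{\bf Step 1: the Airy solutions.}
By (\ref{E:H1}), $\exp(-H_1)$ lies in $\cK_{1/2}$ and is within $p^{-1/2}$ of
$1$. So $v_0:=[\exp(-H_1)]$ and $w_0:=[x\exp(-H_1)]$ form a basis of
$V_{1/2}$ which differs from $v,w$ by a relative error of at most $p^{-1/2}$.
In this basis $\nabla v_0=\pi w_0$ and $\nabla w_0=-\frac{\pi\lambda}3v_0$.
Horizontal linear forms are thus given by $v_0\mapsto y$,
$w_0\mapsto y'/\pi$, where $y''+\frac{\pi^2\lambda}3y=0$. This equation has
the classical formal solutions
\[
y_\pm=\lambda^{-1/4}e^{\pm z}
\sum_{n\geq0}\frac{(\frac16)_n(\frac56)_n}{n!}(\pm2z)^{-n}.
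\]
The $n$-th coefficient lies in $n!\,\bb Z_p$, so the sum converges for
$|z|>|\pi|$, that is, for $|\lambda|>1$. In the basis $v,w$ we obtain forms
\[
\ell_\pm=\lambda^{-1/4}e^{\pm z}(f_\pm+f_\pm^*u),
\]
where $f_\pm,f_\pm^*$ are analytic in $x_0$ on $1<|\lambda|\leq R_{1/2}$. The
substitution $x_0\mapsto-x_0$ interchanges the two signs. With
$\xi_\pm:=f_\pm^*/f_\pm$, we have
\begin{equation}\label{E:f}
|f_\pm-1|_{1/2}\leq p^{-1/2},\qquad|\xi_\pm/x_0\mp1|_{1/2}\leq p^{-1/2}.
\end{equation}
Here $e^{\pm z}$ is only a symbol. However $|pz|_{1/2}<|\pi|$, so
$e^{\pm pz}$ converges. Thus
\[
Q:=\lambda^{1/2}\ell_+\ell_-,\qquad P_\pm:=\lambda^{p/4}\ell_\pm^p,\qquad
P:=\frac{P_+-P_-}{2pz}
\]
are analytic on $1<|\lambda|\leq R_{1/2}$. Both $Q$ and $P$ are even in
$x_0$, so they are functions of $\lambda$, and (a) holds.

\medskip\noindent{\bf Step 2: continuation to $|\lambda|<R_1$.}
We use Dwork's principle of continuation by Frobenius. Fix $d$, and consider
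the horizontal forms of degree $d$ whose coefficients are analytic in
$\lambda^{1/4}$ on some annulus $1<|\lambda|<R$. They form a space of
dimension at most $d+1$, which is stable under $\Phi$. Take $R\leq R_1$
maximal such that all of them converge on $1<|\lambda|<R$. If $G$ is one of
them, then $\Phi G$ converges there. By Lemma \ref{L:Fibres}(a),
$G(\lambda^p,u)$ converges on $1<|\lambda|<\min(R,R_0)$. So $G$ converges on
$1<|\lambda|<\min(R^p,R_1)$, which forces $R=R_1$. In particular $Q$ and
$P_\pm$ extend to $1<|\lambda|<R_1$.

\medskip\noindent{\bf Step 3: proof of (b).}
The functions $\xi_\pm$ satisfy the Riccati equation
$\xi'=n_{21}+(n_{22}-n_{11})\xi-n_{12}\xi^2$. Substitute
$\xi=\pm x_0(1+y)$ and divide by $\pi x_0^2$. By (\ref{E:conn}) the equation
becomes
\[
2y=-y^2+a_0+a_1(1+y)+a_2(1+y)^2
\mp\frac{\frac12(1+y)+\lambda y'}{\pi\lambda x_0},
\qquad|a_i|_b\leq\epsilon_b.
\]
Fix $\frac12\leq b<1$ and put $c:=\max(p^{-1/2},\epsilon_b)$. On the annulus
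$R_{1/2}\leq|\lambda|\leq R_b$, half the right-hand side is a contraction of
the ball $\sup|y|\leq c$. It is also a contraction of the corresponding ball
on the circle $|\lambda|=R_{1/2}$. By (\ref{E:f}) and uniqueness of the fixed
point, $\xi_\pm$ extends to the annulus, with $|\xi_\pm/x_0\mp1|<1$. Hence on
$R_{1/2}\leq|\lambda|<R_1$,
\begin{equation}\label{E:factor}
Q=Q(\lambda,0)(1+\xi_+u)(1+\xi_-u),\qquad
P_\pm=P_\pm(\lambda,0)(1+\xi_\pm u)^p.
\end{equation}
Setting $u=0$ in the equations of horizontality, we see that $Q(\lambda,0)$
and $P_\pm(\lambda,0)$ satisfy first order linear equations with analytic
coefficients. So they have no zeros. A function without zeros on an annulus
has the same dominant monomial on every circle, and by (\ref{E:f}) that
monomial is here a constant of absolute value $1$. Thus
$|Q|_b=|P_\pm|_b=1$ for $\frac12\leq b<1$. This gives (b) for $b<1$, and the
case $b=1$ follows by letting $b\to1$ in each coefficient.

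\medskip\noindent{\bf Step 4: proof of (c).}
Take $b=\frac12$. Clearly $Q$ is normal. We have
$P_\pm(\lambda,0)=e^{\pm pz}f_\pm^p$, where
$|f_\pm^p-1|\leq p^{-3/2}<|pz|$ and $|e^{\pm pz}-1\mp pz|<|pz|$. Hence
$|P(\lambda,0)-1|<1$. For $0<j<p$, the term of degree $j$ in $P$ has norm at
most $1/|z|<1$, by (\ref{E:factor}) and because $p$ divides $\binom pj$. So
the part $U$ of $P$ of degree less than $p$ is normal. The term of degree $p$
is a normal series times $S:=x_0^pu^p/(pz)$.
\end{proof}

Fix $k\geq1$. For $N\in\bb Z$ define
\begin{equation}\label{E:GN}
e_N:=\frac{k-4N}6\in\bb Z_p,\qquad
G_N:=\lambda^{-N}Q^{(k-pe_N)/2}P^{e_N}.
\end{equation}
The powers are given by the binomial series in $Q-1$ and $P-1$. In each
degree in $u$, these converge on the circle $|\lambda|=R_{1/2}$. Since
\[
-\frac{k-pe_N}4+\frac{(6-p)e_N}4=-N,
\]
Theorem \ref{T:PQ} gives
\begin{equation}\label{E:GNprop}
\cD_kG_N=0,\qquad|\lambda^NG_N|_1\leq1,\qquad
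G_N=\lambda^{-N}\sum_{l\geq0}\binom{e_N}lS^lU_{N,l},
\end{equation}
where each $U_{N,l}$ is normal for $|\cdot|_{1/2}$. For the middle assertion,
note that every term of the binomial expansion satisfies the bound, by (b).
Finally, $|\lambda^NG_N(\lambda,0)-1|_{1/2}$ is bounded by a constant less
than $1$ that does not depend on $N$.

%%% ----------------------------------------------------------------------
\section{Dual Cohomology of Symmetric Powers}\label{S:Dual}

\noindent{\bf Trace formula.}
Fix $0<b<1$. On $\cM:=\Sym^kV_b$ consider $\partial:=\lambda\nabla$ and the
completely continuous operator $\beta:=\psi_\lambda\circ\Sym^k\alpha$. They
satisfy $\beta\partial=p\partial\beta$. Dwork's trace formula gives, as in
\cite[\S5]{H},
\begin{equation}\label{E:trace}
M_k^*(T)=\frac{\det(1-T\beta\mid\cM)}{\det(1-pT\beta\mid\cM)},\qquad
M_k(T)=\frac{\det(1-T\beta\mid\lambda\cM)}{\det(1-pT\beta\mid\cM)}.
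\end{equation}
The second formula follows from the first because $\beta$ acts on
$\cM/\lambda\cM$ by $\Sym^kA(0)$.

We identify a continuous functional $\phi$ on $\lambda\cM$ with the series
\[
G=\sum_{n\geq1}\phi\bigl(\lambda^n(v+uw)^k\bigr)\lambda^{-n}.
\]
Let $[\,\cdot\,]_-$ keep only the negative powers of $\lambda$. Then $\phi$
kills $\partial\cM$ if and only if $[\cD_kG]_-=0$, and the transpose of
$\beta$ is $\beta^*G=[\Phi G]_-$. Let $\cH$ be the space of such series $G$
that converge for $|\lambda|>1$ and satisfy $[\cD_kG]_-=0$. By (\ref{E:Phi})
and the definition of the norms,
\begin{equation}\label{E:three}
|\beta^*G|_0\leq p^{-k/3}|G|_1,\qquad|G|_{1/2}^2\leq|G|_0|G|_1
\qquad(G\in\cH).
\end{equation}

\begin{lemma}\label{L:Eigen}
Any $m$ reciprocal zeros of $M_k(T)$, counted with multiplicity, are the
eigenvalues of $\beta^*$ on some stable subspace of $\cH$ of dimension $m$.
\end{lemma}

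\begin{proof}
Let $\mu$ be a reciprocal zero. Let $E_1$ and $E_0$ be the generalized
$\mu$-eigenspaces of $\beta$ on $\lambda\cM$ and of $p\beta$ on $\cM$. The map
$\partial$ respects the Riesz decompositions \cite{Serre}. So each functional
on $E_1/\partial E_0$ extends to a generalized $\mu$-eigenvector of $\beta^*$
that kills $\partial\cM$. These span a stable space of dimension at least
$\dim E_1-\dim E_0$, which by (\ref{E:trace}) is the multiplicity of $\mu$.
If $G$ converges for $|\lambda|>R$, where $1<R<R_1$, then $\beta^*G$
converges for $|\lambda|>R^{1/p}$. As $\beta^*$ is bijective on our space,
the space lies in $\cH$. Now triangularize $\beta^*$.
\end{proof}

\begin{lemma}\label{L:Det}
Let $W$ be an $m$-dimensional space over $\Omega$ with an endomorphism
$\beta^*$ and three norms satisfying $|\beta^*G|_0\leq p^{-e}|G|_1$ and
$|G|_{1/2}^2\leq|G|_0|G|_1$. Suppose that for each $1\leq i\leq m$ there is a
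subspace of codimension at most $i-1$ on which
$|G|_{1/2}\geq p^{s_i/2}|G|_1$. Then
\[
\ord\det\beta^*\geq em+s_1+\cdots+s_m.
\]
\end{lemma}

\begin{proof}
Choose a basis $B_1,\dots,B_m$ orthogonal for both $|\cdot|_0$ and
$|\cdot|_1$ \cite[Chapter II, \S1]{Weil}, ordered so that $|B_i|_0/|B_i|_1$
is nondecreasing. The span of $B_1,\dots,B_i$ contains a nonzero vector $G$
of the $i$-th subspace, and $|G|_0\geq p^{s_i}|G|_1$. Hence
$|B_i|_0\geq p^{s_i}|B_i|_1$. By Hadamard's inequality,
\[
|\det\beta^*|\prod|B_i|_0\leq\prod|\beta^*B_i|_0\leq p^{-em}\prod|B_i|_1.
\qedhere
\]
\end{proof}

\noindent{\bf Decomposition.}
The next theorem takes the place of the effective decomposition theorem of
\cite{H}. It holds for every $k$.

\begin{theorem}\label{T:Decomp}
Every $G\in\cH$ has a unique expansion
\[
G\equiv\sum_{N\geq1}a_N[G_N]_-\pmod{u^{k+1}},\qquad
|a_N|R_{1/2}^{-N}\to0.
\]
Moreover, $|G|_1\leq\max_N|a_N|R_1^{-N}$.
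\end{theorem}

\begin{proof}
The series $[G_N(\lambda,0)]_-$ are uniformly small perturbations of the
$\lambda^{-N}$ for $|\cdot|_{1/2}$. So they form an orthogonal basis, and
this determines the $a_N$ from $G(\lambda,0)$. By (\ref{E:GNprop}), the sum
converges modulo $u^{k+1}$. Let $\Delta=\sum_{j\leq k}\Delta_ju^j$ be the
difference of the two sides. Then $\Delta_0=0$ and
$[\cD_k\Delta]_-\equiv0\bmod u^k$. If $\Delta_0=\cdots=\Delta_j=0$ and $j<k$,
the coefficient of $u^j$ gives $[n_{12}\Delta_{j+1}]_-=0$. Since $n_{12}$ is
a unit on the disc, $\Delta_{j+1}=0$. The last assertion follows from
(\ref{E:GNprop}), coefficient by coefficient.
\end{proof}

It remains to bound $|G|_{1/2}$ from below. Given $J\geq0$, we call the
monomials $\lambda^{-N}S^l$ of degree at most $J$ in $u$ the \emph{chain} of
$N$. With \S\ref{S:SS} in mind, we allow $S$ and the Gauss norm to depend on
$N$.

\begin{lemma}\label{L:Chain}
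Let $\|\cdot\|$ be a weighted supremum seminorm on the coefficients of series
in $\lambda^{\pm1}$ and $u$, which ignores the terms of degree greater than
$J$ in $u$. For $N$ in some set, let
$G_N=\lambda^{-N}\sum_l\binom{e_N}lS^lU_{N,l}$, where $S$ is a monomial
divisible by $u$ and the $U_{N,l}$ are normal for some Gauss norm. Assume that
$\|\cdot\|$ is at most a constant multiple of that Gauss norm, with equality
on the chain of $N$. Assume also that the chains are disjoint. Then
\[
\Bigl\|\sum_Na_NG_N\Bigr\|
=\max_{N,l}\Bigl|a_N\binom{e_N}l\Bigr|\,\|\lambda^{-N}S^l\|,
\]
provided the terms on the right tend to $0$.
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. Among the pairs $(N,l)$ attaining the maximum,
choose one for which $\lambda^{-N}S^l$ has least degree in $u$, and look at
the coefficient of this monomial. The chosen pair contributes a term of the
maximal size. A pair that does not attain the maximum contributes less. Any
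other pair attaining it either has larger degree, and contributes nothing, or
gives a different monomial of the same degree. In the last case it
contributes less, because $|U(\lambda,0)-1|<1$ for normal $U$.
\end{proof}

We shall also use that, for $e\in\bb Z_p$ and $l\geq1$,
\begin{equation}\label{E:binom}
\ord\binom el\leq\max_{0\leq j<l}\ord(e-j).
\end{equation}
Indeed, if $j_0$ attains the maximum, then $\ord(e-j)\leq\ord(j-j_0)$ for
$j\neq j_0$, and the product of these integers $j-j_0$ divides $l!$.

%%% ----------------------------------------------------------------------
\section{Newton Polygon of $M_k(T)$}\label{S:NP}

\begin{proof}[Proof of Theorem \ref{T:Main}, parts 1 and 2]
Here $p\geq5$. Let $W\subset\cH$ be the subspace attached by Lemma
\ref{L:Eigen} to $m$ reciprocal zeros of smallest slope, so that
$\NP_k(m)=\ord\det(\beta^*\mid W)$. By (\ref{E:three}) we may apply Lemma
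\ref{L:Det} with $e=k/3$. For the $i$-th subspace we take
\[
W_i:=\{G\in W:a_1=\cdots=a_{i-1}=0\}.
\]
Note that
\begin{equation}\label{E:gain}
|\lambda^{-N}S^l|_{1/2}=p^{N/3+l/2}R_1^{-N}.
\end{equation}
We use Lemma \ref{L:Chain} for the seminorm
$\|G\|:=|[G]_-\bmod u^{J+1}|_{1/2}$.

First take $J=0$. With Theorem \ref{T:Decomp} we get
$|G|_{1/2}\geq p^{i/3}|G|_1$ on $W_i$. So we may take $s_i=2i/3$, which
proves part 1.

Now suppose $i\leq\frac{p-3}{4p}k$. Put $t:=\lfloor(2i-2)/(p-3)\rfloor$ and
$J:=pt$. Then $J\leq2i+3t\leq k/2$. For $N\geq i$, the chain of $N$ involves
only negative powers of $\lambda$, since $t(p-3)/2<i$. So Lemma
\ref{L:Chain} applies. Given $N\geq i$, let $l\geq0$ be least with
$2N+3l\geq2i+3t$. Then $l\leq t$. For $0\leq j<l$, the number
\[
6(e_N-j)=k-2(2N+3j)
\]
is an integer between $1$ and $k$. Thus $|\binom{e_N}l|\geq1/k$ by
(\ref{E:binom}). By Lemma \ref{L:Chain}, (\ref{E:gain}) and Theorem
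\ref{T:Decomp},
\[
|G|_{1/2}\geq k^{-1}p^{i/3+t/2}\max_N|a_N|R_1^{-N}
\geq k^{-1}p^{i/3+t/2}|G|_1\qquad(G\in W_i).
\]
So we may also take $s_i=2i/3+t-2\log_pk$. Using the larger of the two values
of $s_i$ proves part 2.
\end{proof}

Since $\lfloor\frac{2i-2}{p-3}\rfloor\geq\frac{2i}{p-3}-1$, inequality
(\ref{E:parabola}) follows.

%%% ----------------------------------------------------------------------
\section{The Supersingular Fibre}\label{S:SS}

From now on $p\geq7$. Put $g:=1-2\sigma$ and $\delta:=g/(2\gamma)$, so that
\[
(g,\delta)=\Bigl(\frac13,\ \frac{p-3}{2p}\Bigr)
\quad\text{or}\quad
\Bigl(\frac{p-5}{3(p-1)},\ \frac{3(p-1)}{2p}\Bigr)
\]
according as $p\equiv1$ or $-1\bmod3$. In this section $p\equiv-1\bmod3$, so
$p\geq11$.

\begin{theorem}\label{T:SS}
There is a constant $C_1$ such that, for $k\geq C_1m$, the Newton polygon of
$M_k^*(T)$ has height at least $\sigma km+\gamma m^2-C_1m\log k$ at $m$.
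\end{theorem}

As in the theory of overconvergent modular forms (compare \cite{Wan}), we
remove a small disc about the supersingular point. Put
\[
c_0:=1/n_{12}(0),\qquad\tilde w:=w-\frac{c_0}\lambda v.
\]
In this section forms are recorded by their values on $(v+u\tilde w)^k$, and
$\cD_k$ and $\Phi$ are written in the basis $v,\tilde w$. The entry $n_{12}$
is unchanged. Since $|c_0/\lambda|_b=p^{-b}\rho_b$, the change of basis
preserves the norms $|\cdot|_b$, so (\ref{E:Phi}) still holds. It replaces
$\xi_\pm$ by $\xi_\pm-c_0/\lambda$ in (\ref{E:factor}), so Theorem
\ref{T:PQ} and (\ref{E:GNprop}) also still hold.

\subsection{Estimates near Zero}

For $0\leq b\leq1$ define
\[
r_0:=p^{-(g-1/p)/(p+1)}<1,\qquad r_b:=r_0^{1+(p-1)b},\qquad
\eta_b:=|\pi|\,r_b\,p^{(1-b)/p}.
\]
Let $|\cdot|_b'$ be the Gauss norm with $|\lambda|=r_b$ and $|u|=\eta_b$.

\begin{lemma}\label{L:InnerFrob}
In degree $k$ we have $|\Phi G|_0'\leq(p^{-\sigma}r_0)^k|G|_1'$.
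\end{lemma}

\begin{proof}
In the new basis the Frobenius matrix has entries
\begin{align*}
\tilde A_{12}&=A_{12},&
\tilde A_{11}&=A_{11}+c_0\lambda^{-p}\tilde A_{12},\\
\tilde A_{22}&=A_{22}-c_0A_{12}/\lambda,&
\tilde A_{21}&=(A_{21}-c_0A_{11}/\lambda)+c_0\lambda^{-p}\tilde A_{22}.
\end{align*}
By Lemma \ref{L:Fibres}(b), the power series $A_{21}-c_0A_{11}/\lambda$ has
no constant term. So on $|\lambda|=r_0$, (\ref{E:Frob}) and (\ref{E:mod3})
give
\[
|A_{11}|\leq p^{-\sigma}r_0,\qquad
|A_{12}|,\ |A_{22}|\leq|\pi|p^{-\sigma-g},\qquad
|A_{21}-c_0A_{11}/\lambda|\leq|\pi|p^{-\sigma}.
\]
In particular $|\tilde A_{22}|\leq p^{-\sigma-g}/r_0$. We also have
\[
r_0^{p+1}=p^{1/p-g},\qquad|c_0\lambda^{-p}|=1/\eta_1,\qquad
\eta_0/\eta_1=p^gr_0^2,\qquad\eta_0\leq r_0.
\]
It follows, in this order, that each of
\[
|\tilde A_{12}|/\eta_1,\qquad|\tilde A_{11}|,\qquad
\eta_0|\tilde A_{22}|/\eta_1,\qquad\eta_0|\tilde A_{21}|
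\]
is at most $p^{-\sigma}r_0$. Since $r_1=r_0^p$, this proves the lemma.
\end{proof}

Let $\ell_0,\ell_1$ be the horizontal linear forms near $\lambda=0$ whose
values on $(v,w)$ at $0$ are $(1,0)$ and $(0,c_0)$. Put
$S_0:=-c_0u/\lambda$, so that $|S_0|_b'=p^{(1-b)/p}$.

\begin{lemma}\label{L:InnerSol}
For the norm $|\cdot|_{1/2}'$, the series $\ell_1/\lambda$ is normal and
$\ell_0=U(1+S_0U')$ with $U,U'$ normal. Moreover $|\ell_0|_1'\leq1$ and
$|\ell_1/\lambda|_1'\leq1$.
\end{lemma}

\begin{proof}
Use the variable $X=\pi^{2/3}\lambda$ and the basis $v,\pi^{1/3}w$. Letting
$b\to0$ in (\ref{E:conn}) shows that the connection matrix then has integral
coefficients. The forms $\ell_0$ and $\pi^{2/3}\ell_1$ have integral initial
values. So for $n\geq1$ their coefficients of $X^n$ are bounded by
$1/|n!|\leq|\pi|^{1-n}$. By (\ref{E:mod3}), the four functions
\[
\ell_0(v)-1,\qquad\frac{\lambda\ell_0(w)}{c_0},\qquad
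\frac{\ell_1(v)}\lambda-1,\qquad\frac{\ell_1(w)}{c_0}-1
\]
are power series in $\lambda^3$ without constant term. By the bound just
found, their coefficients of $\lambda^{3n}$ are bounded by $|\pi|^{-n}$. Now
\[
\log_p\frac{r_{1/2}^3}{|\pi|}=\frac3{2p}-\frac{p-7}{2(p-1)}\leq-\frac1{2p},
\]
because $p\geq11$. So the four functions are bounded by
$p^{-1/(2p)}=1/|S_0|_{1/2}'$ on $|\lambda|\leq r_{1/2}$. The lemma follows
from the formulas
\[
\ell_0=\ell_0(v)+S_0\Bigl(\ell_0(v)-\frac{\lambda\ell_0(w)}{c_0}\Bigr),
\qquad
\frac{\ell_1}\lambda=\frac{\ell_1(v)}\lambda
+S_0\Bigl(\frac{\ell_1(v)}\lambda-\frac{\ell_1(w)}{c_0}\Bigr).\qedhere
\]
\end{proof}

Call an integer $N$ \emph{outer} if $N>k/(p-1)$, and \emph{inner} otherwise.
For outer $N$ we keep the definition (\ref{E:GN}). For inner $N$ we put
\[
e_N:=k+N,\qquad G_N:=\ell_1^{-N}\ell_0^{k+N}.
\]
By Lemma \ref{L:InnerSol}, (\ref{E:GNprop}) holds for inner $N$, with $S_0$
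and $|\cdot|'$ in place of $S$ and $|\cdot|$.

\subsection{Proof of Theorem \ref{T:SS}}

\noindent{\bf Step 1: the dual space.}
The first formula in (\ref{E:trace}) remains true when $\cM$ is replaced by
the sections over an annulus $r\leq|\lambda|\leq R_b$ with $r<1$, since
negative powers of $\lambda$ contribute nothing to the traces. Functionals
are now series $G=\sum G_{n,j}\lambda^{-n}u^j$ with $n\in\bb Z$ and
$j\leq k$. Such a series kills the image of $\partial$ if and only if
$\cD_kG=0$, and $\beta^*=\Phi$.

The proof of Lemma \ref{L:Eigen} gives a stable space $W$ of such solutions,
of dimension $m$, whose eigenvalues are $m$ reciprocal zeros of $M_k^*(T)$ of
smallest slope. For $G\in W$, the negative powers of $\lambda$ converge for
$|\lambda|>1$, and the positive powers for $|\lambda|<1$.

\medskip\noindent{\bf Step 2: the norms.}
The radii were chosen so that
\[
\eta_br_b^{2/(p-1)}=\rho_b^{-1}R_b^{2/(p-1)}=\rho_b^{-3g}.
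\]
To the monomial $\lambda^{-n}u^j$ attach the number
$\nu:=n-\frac{k-2j}{p-1}$ and the weight
\begin{align*}
\|\lambda^{-n}u^j\|_b
&:=\min\bigl(R_b^{k/(p-1)}|\lambda^{-n}u^j|_b,\
r_b^{k/(p-1)}|\lambda^{-n}u^j|_b'\bigr)\\
&\phantom{:}=\rho_b^{-3gj}\min(R_b^{-\nu},r_b^{-\nu}).
\end{align*}
Let $\|\cdot\|_b$ be the resulting weighted supremum norm. For every $b$, the
minimum is the first entry if $\nu\geq0$ and the second if $\nu\leq0$. So the
logarithm of each weight is affine in $b$, and
$\|G\|_{1/2}^2\leq\|G\|_0\|G\|_1$. Moreover, for some $c>0$ depending only on
$p$,
\begin{equation}\label{E:gain2}
\|\lambda^{-n}u^j\|_{1/2}\geq p^{gj/2+c|\nu|}\,\|\lambda^{-n}u^j\|_1.
\end{equation}
Next,
\[
p^{-1/3}(R_0/R_1)^{1/(p-1)}=p^{-\sigma},\qquad r_0(r_0/r_1)^{1/(p-1)}=1.
\]
Applying (\ref{E:Phi}) and Lemma \ref{L:InnerFrob} to each monomial, we get
$\|\Phi G\|_0\leq p^{-\sigma k}\|G\|_1$. Thus Lemma \ref{L:Det} applies with
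$e=\sigma k$.

\medskip\noindent{\bf Step 3: the expansion.}
The $G_N(\lambda,0)$, $N\in\bb Z$, are uniformly small perturbations of the
$\lambda^{-N}$ for $\|\cdot\|_{1/2}$. The coefficients of $\cD_k$, and also
$1/n_{12}$, are analytic on $r_{1/2}\leq|\lambda|\leq R_{1/2}$, so they act
continuously for this norm. The proof of Theorem \ref{T:Decomp} now gives,
for $G\in W$,
\[
G\equiv\sum_{N\in\bb Z}a_NG_N\pmod{u^{k+1}},\qquad
\|G\|_1\leq\max_N|a_N|\,\|\lambda^{-N}\|_1.
\]

\noindent{\bf Step 4: the chains.}
Along an outer chain, $\nu$ decreases by
$\tau_\infty:=\frac{p-3}{2p}-\frac2{p-1}>0$ for each unit of degree in $u$.
Along an inner chain it increases by $\tau_0:=\frac{p+1}{p-1}$. Note that
$\tau_0+\tau_\infty=\delta$.

We may take $s_1=0$. For $2\leq i\leq m$, let $J$ be the largest multiple of
$p$ with $\delta J\leq i-2$. Let $W_i\subset W$ be defined by
\[
a_N=0\qquad\text{whenever}\qquad
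-\tau_0J<N-\frac k{p-1}\leq\tau_\infty J.
\]
Its codimension is at most $\delta J+1\leq i-1$. For every other $N$, the
chain of $N$ stays in the region $\nu>0$ if $N$ is outer, and in the region
$\nu\leq0$ if $N$ is inner. So these chains are disjoint, and Lemma
\ref{L:Chain} applies to the seminorm $\|G\bmod u^{J+1}\|_{1/2}$. Since
$|S|_1=|S_0|_1'=1$, the norm $\|\cdot\|_1$ is constant along each of these
chains.

If $c\,|N-\frac k{p-1}|\geq gJ/2$, we use the first monomial $\lambda^{-N}$
of the chain. Otherwise $N=\frac k{p-1}+O(m)$, and we use the monomial of
degree $J$. Its coefficient is $\binom{(k-4N)/6}{J/p}$ or $\binom{k+N}J$. If
$C_1$ is large and $k\geq C_1m$, then $J\leq k$, and the integers $k-4N-6j$
and $k+N-j$ lie between $1$ and $2k$ for $0\leq j<J$. By (\ref{E:binom}), the
coefficient has absolute value at least $1/(2k)$. Combining the two cases
with (\ref{E:gain2}), we get
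\[
\|G\|_{1/2}\geq(2k)^{-1}p^{gJ/2}\|G\|_1\qquad(G\in W_i).
\]
So we may take $s_i=gJ-2\log_p(2k)=2\gamma i-O(\log k)$. Lemma \ref{L:Det}
finishes the proof.\qed

%%% ----------------------------------------------------------------------
\section{Variation in $k$}\label{S:Var}

We return to an arbitrary $p\geq7$. Let
$\varpi:=\pi^{(p-1)\sigma}\in\bb Q_p(\pi)$. Put
$\widetilde M_k(T):=M_k(T/\varpi^k)$ if $Y=\bb A^1$, and
$\widetilde M_k(T):=M_k^*(T/\varpi^k)$ if $Y=\bb G_m$. In both cases
$M_k(T/\varpi^k)$ divides $\widetilde M_k(T)$. By (\ref{E:parabola}) and
Theorem \ref{T:SS}, there is a constant $C_1$ such that the coefficients
$\tilde c_m(k)$ of $\widetilde M_k$ satisfy
\begin{equation}\label{E:input}
\ord\tilde c_m(k)\geq\gamma m^2-C_1m\log k\qquad\text{for }k\geq C_1m.
\end{equation}

\subsection{Infinite Symmetric Powers}

For $\lambda\in|Y|$ put
$\theta_\lambda:=\pi_1(\lambda)/\varpi^{\deg\lambda}$ and
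$q_\lambda:=\pi_2(\lambda)/\pi_1(\lambda)$. By Lemma \ref{L:Fibres}(c),
$\theta_\lambda$ is a unit of $\bb Z_p[\pi]$,
$\ord q_\lambda=g\deg\lambda$, and
$\theta_\lambda^2q_\lambda=(p/\varpi^2)^{\deg\lambda}$. Following \cite{HKl},
define for $\kappa\in\bb Z$
\[
L_\kappa(T):=\prod_{\lambda\in|Y|}\ \prod_{i\geq0}
\bigl(1-\theta_\lambda^\kappa q_\lambda^iT^{\deg\lambda}\bigr)^{-1}
=\sum_{m\geq0}b_m(\kappa)T^m.
\]
Separating the factors with $i\leq k$ from the rest gives, for $k\geq1$,
\begin{equation}\label{E:BGG}
L_k(T)=\widetilde M_k(T)\,L_{-k-2}\bigl((p/\varpi^2)^{k+1}T\bigr).
\end{equation}
All these series have integral coefficients, so
\begin{equation}\label{E:cong}
\ord\bigl(b_m(k)-\tilde c_m(k)\bigr)\geq gk.
\end{equation}

Each $b_m(\kappa)$ is a finite combination, with integral coefficients, of
powers $\theta^\kappa$ of units $\theta$ of $\bb Z_p[\pi]$. These satisfy
$\theta^{p-1}\equiv1\bmod\pi$. So for any $\kappa_0$ and all $y\in\bb Z$,
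\begin{equation}\label{E:Mahler}
b_m(\kappa_0+(p-1)y)=\sum_{i\geq0}d_i\binom yi,\qquad
\ord d_i\geq\frac i{p-1}.
\end{equation}
Here $d_i$ is a $\bb Z$-linear combination of the values at $y=0,\dots,i$.

\begin{proof}[Proof of Theorem \ref{T:Main}, part 3]
Fix $m\geq1$ and $\kappa\in\bb Z$. Let $\kappa_0$ be the least integer
congruent to $\kappa$ modulo $p-1$ with $\kappa_0\geq\max(C_1,1/g)m^2$. For
$0\leq y\leq(p-1)m^2$, the integer $k=\kappa_0+(p-1)y$ is $O(m^2)$. Since
$\gamma<1$, (\ref{E:input}) and (\ref{E:cong}) give
$\ord b_m(k)\geq\gamma m^2-Cm\log(m+1)$ for these $k$, with $C$ depending only
on $p$. The same bound then holds for $d_i$ when $i\leq(p-1)m^2$. For larger
$i$ it holds by (\ref{E:Mahler}). Therefore
\begin{equation}\label{E:uniform}
\ord b_m(\kappa)\geq\max\{0,\ \gamma m^2-Cm\log(m+1)\}
\qquad\text{for all }\kappa\in\bb Z.
\end{equation}
The right-hand side is a convex function of $m$, so it is a lower bound for
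the Newton polygon of $L_\kappa$. Also, every $L_\kappa$ is entire. By
(\ref{E:BGG}), the zeros of $M_k(T/\varpi^k)$ are among those of $L_k$, with
multiplicity. Hence its Newton polygon lies on or above that of $L_k$.
\end{proof}

\subsection{Optimality}

For $s\geq2$ let
\[
F_s(\kappa):=\max_{m\geq0}\bigl(sm-\ord b_m(\kappa)\bigr)\geq0.
\]
This is the logarithm to base $p$ of the Gauss norm of $L_\kappa$ on
$|T|=p^s$. By (\ref{E:uniform}), only terms with $m=O(s)$ can be nonnegative,
and
\begin{equation}\label{E:Fup}
F_s(\kappa)\leq\frac{s^2}{4\gamma}+O(s\log s).
\end{equation}

\begin{lemma}\label{L:Mean}
The function $F_s$ is periodic on $\bb Z$, and its mean value is at least
$\frac{s^2}{4\gamma}-O(s^{4/3})$.
\end{lemma}

\begin{proof}
By (\ref{E:degree}), $\widetilde M_k$ has degree $d=\delta k+O(1)$. By the
functional equation, the slopes of $M_k$, and so also those of $M_k^*$, have
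mean at most $(k+1)/2$. Thus $\ord\tilde c_d(k)\leq d(gk+1)/2$. The Gauss
norm is multiplicative, so (\ref{E:BGG}) gives, for $1\leq k\leq2s/g$,
\begin{equation}\label{E:Flow}
F_s(k)\geq d\Bigl(s-\frac{gk+1}2\Bigr)
=\frac{s^2-(gk-s)^2}{4\gamma}-O(s).
\end{equation}

Fix $\kappa_0$. Keep the terms of $L_\kappa$ with $m=O(s)$, and truncate
(\ref{E:Mahler}) at a suitable $K=O(s^2)$. We obtain a polynomial $f(y)$ of
degree at most $K$, with coefficients in $\Omega[T]$, that differs from
$L_{\kappa_0+(p-1)y}$ by a series of Gauss norm less than $1$. So
\[
F_s(\kappa_0+(p-1)y)=\log_p|f(y)|\qquad(y\in\bb Z).
\]
In particular $|f|\geq1$ on $\bb Z_p$. Hence $|f|$ is locally constant there,
and $F_s$ is periodic.

We may assume $s$ is large. Choose $t$ with $s^{2/3}\leq p^t<ps^{2/3}$. In
each coset $B$ of $p^t\bb Z_p$, choose an integer $y_B$ such that
$k=\kappa_0+(p-1)y_B$ satisfies $gk-s=O(p^t)$. By (\ref{E:Flow}),
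\[
\log_p|f(y_B)|\geq\frac{s^2}{4\gamma}-O(s^{4/3}).
\]
Factor $f$ over an algebraically closed valued extension of $\Omega(T)$, and
let $a$ be a root. If $\ord(y_B-a)<t$, then $\ord(y-a)$ is constant on $B$.
Otherwise its mean over $y\in B$ is at most
$t+\frac1{p-1}\leq\ord(y_B-a)+\frac1{p-1}$. Each root falls in the second
case for at most one $B$. So the mean of $\log_p|f|$ over $\bb Z_p$ is at
least the mean of the numbers $\log_p|f(y_B)|$, minus
$K/((p-1)p^t)=O(s^{4/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}, part 4]
We may assume that $\epsilon<\frac23$ and that $m$ is large. Put
\[
\mathcal E:=m^{4/3+\epsilon/2},\qquad\Delta:=\sqrt{2\mathcal E/\gamma},
\qquad s_\pm:=2\gamma(m\pm\Delta).
\]
By (\ref{E:Fup}), Lemma \ref{L:Mean} and Markov's inequality, all $k$ outside
a set of density $O(m^{-\epsilon/2})$ satisfy
$F_{s_\pm}(k)\geq s_\pm^2/(4\gamma)-\mathcal E$ for both signs. Take such a
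$k$, and let $m_\pm=O(m)$ be indices at which these two maxima are attained.
Then
\[
\ord b_{m_\pm}(k)\leq\gamma m_\pm^2-\gamma(m_\pm-m\mp\Delta)^2+\mathcal E.
\]
Comparing with (\ref{E:uniform}) gives
$\gamma(m_\pm-m\mp\Delta)^2\leq2\mathcal E$. That is,
\[
m-2\Delta\leq m_-\leq m\leq m_+\leq m+2\Delta.
\]

By (\ref{E:cong}) and Lemma \ref{L:Fibres}(b), the coefficients of
$M_k(T/\varpi^k)$ and of $L_k(T)$ differ by elements of order at least
$gk/2$. So if $k$ is large in terms of $m$, then
\[
\ord c_{m_\pm}\leq\sigma km_\pm+\gamma m_\pm^2+\mathcal E.
\]
By convexity of the Newton polygon,
\[
\NP_k(m)\leq\sigma km+\gamma m^2+\gamma(m-m_-)(m_+-m)+\mathcal E
\leq\sigma km+\gamma m^2+9\mathcal E.
\]
For large $m$ we have $9\mathcal E\leq m^{4/3+\epsilon}$, which completes the
proof.
\end{proof}

%%% ----------------------------------------------------------------------
\end{document}
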